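\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\par\vskip 6mm\noindent{\bf\large #1}\par\nobreak\vskip 3mm}
\newcommand{\stat}[1]{\par\vskip 2mm\noindent{\bf #1}\ }
\begin{document}

\title[Multi-switching synchronization from one signal]{Prescribed-time reduced-order multi-switching hybrid synchronization from one scalar signal with all parameters unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract.} Khan, Khattar and Prajapati synchronized the Qi system asymptotically with a switched projection of a hyperchaotic system, using all four drive states and known parameters. In this article the same pair is synchronized exactly, from any prescribed time onwards, by a controller that receives one drive state and knows none of the eight parameters. The result covers all 192 switched hybrid combinations and allows bounded disturbances in the response. No excitation condition is assumed. By studying the drive near a singularity in complex time, we prove that the required excitation holds on every time interval, for all positive parameters, and for every initial state outside one explicit line. On that line exact synchronization is in general impossible, and our controller converges exponentially. The received signal is never differentiated. For bounded drive trajectories, and with an upper bound on one parameter, small channel noise causes a proportionally small error for all later times. Finally, for the original parameter values, none of the 192 combinations can be achieved with fewer than three control inputs.\par}

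\head{1. Introduction}

Since the work of Pecora and Carroll \cite{PC}, a basic question about chaotic systems has been how much one of them must be told about another in order to follow it. In reduced-order synchronization \cite{Femat} the response follows a projection of a drive of higher dimension. In multi-switching synchronization \cite{Ucar,Vincent} the variables are paired in a permuted order, and in the hybrid version some pairs agree while others have opposite signs. Khan, Khattar and Prajapati \cite{KKP} combined these notions for a four-dimensional hyperchaotic drive and the Qi system \cite{Qi}. Their Theorem 3.1.1 gives an active controller under which the errors decay exponentially. It reads all four drive states and uses exact parameter values.

Several stronger state-feedback designs are known. They include sliding mode multi-switching control \cite{Singh}, robust adaptive control of systems of different orders \cite{AS}, finite-time control with unknown parameters \cite{Lin}, and synchronization at a pre-specified time under disturbances \cite{KP}. Such designs feed back the synchronization error, so every drive variable that is to be followed must be transmitted.

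When only one signal is transmitted, an observer is needed. Finite-time observers exist for known models \cite{PFM}. With unknown parameters, adaptive observers \cite{NFA,Tyukin} rely on persistent excitation, and finite-time estimators \cite{Ortega,JSS} rely on excitation over an interval. The latter means that certain functions of the trajectory are linearly independent; see also \cite{Kubik}. This is a hypothesis about the unknown trajectory, and a receiver cannot enforce it, since the drive has no input. For the Lorenz system, Carlson et al.\ \cite{Carlson} recover one parameter from one observed variable under a non-degeneracy condition, and Ahmad, Biswas and Hoffman \cite{ABH} obtain identifiability results from full and partial observations away from a degeneracy set. Semenov and Fradkov \cite{SF} establish excitation a priori for conservative polynomial systems and almost every initial state. The drive of \cite{KKP} contracts volume, so its attractors have measure zero, and a statement for almost every state in $\mathbb{R}^4$ could miss them entirely.

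In this paper we remove the excitation hypothesis for this drive. Theorem 3.1.2 proves excitation for every positive parameter vector and every trajectory whose first coordinate is not identically zero. This leads to the main result, Theorem 3.3.1, which gives exact synchronization at a prescribed time from that coordinate alone, with all parameters of both systems unknown and a disturbed response. We know of no earlier reduced-order or multi-switching scheme with this guarantee. Section 4 shows that neither the exceptional set nor the three inputs can be dispensed with.

Several tools are borrowed. Eliminating hidden states to obtain a regression is due to Ljung and Glad \cite{LG}, and our estimator is a separable least-squares problem in the sense of \cite{GP}. The observer is of Luenberger type. The tracking law starts on a time-varying sliding surface, as in \cite{KP}. Complex singularities of Lorenz-type systems were studied in \cite{TW,VS}. The weighted maximum and rescaling in Lemma 3.1.1 follow the idea of Zalcman's lemma \cite{Zalcman}, and excluding entire solutions by a single dominant term goes back to Wittich \cite{Wittich}. The contribution here is the excitation theorem and its consequences for synchronization.

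Section 2 states the problem and describes the systems. Section 3 constructs the controller, Section 4 gives the impossibility results, and Section 5 concludes. All results are analytical, and no simulations are reported.

\head{2. Problem Formulation and System Description}

\noindent{\bf\large 2.1. Problem Formulation}

Consider a drive and a response
\[
\dot\bx=f(\bx),\quad \bx\in\mathbb{R}^4,\qquad\qquad \dot\by=g(\by)+U+d(t),\quad \by\in\mathbb{R}^3 .
\]
Here $U=(u_1,u_2,u_3)$ is the control, and $d$ is a measurable disturbance with $|d_i|\le\bar d$ for a known $\bar d\ge0$. For a real $3\times4$ matrix $S$, define the error
\[
e=\by-S\bx .
\]
We call $S$ a {\it switching matrix} if $S\bx$ lists three distinct coordinates of $\bx$, in any order and with any signs. Four projections, six orders and eight sign patterns give the $192$ combinations of \cite{KKP}.

The controller may use the past and present values of $\by$ and of the scalar signal
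\[
s(t)=x_1(t)+\eta(t),\qquad |\eta(t)|\le\bar\eta ,
\]
where $x_1$ is the first coordinate of $\bx$ and $\eta$ is measurable channel noise. It is not given $\bar\eta$ or the parameters of $f$ and $g$.

\stat{Definition 2.1.1.} Let $S$ be a switching matrix and $T>0$. The systems achieve {\it reduced-order multi-switching hybrid synchronization at the prescribed time $T$} if $e(t)=0$ for all $t\ge T$.

\head{2.2. System Description}

The drive of \cite{KKP} has state $\bx=(x_1,y_1,z_1,w_1)$ and positive parameters $a_1,\dots,a_5$:
\begin{equation}\label{drive}
\left\{\begin{aligned}
\dot x_1&=-a_1x_1+a_2y_1,\\
\dot y_1&=a_3x_1-x_1z_1-y_1+w_1,\\
\dot z_1&=x_1^2-a_4(x_1+z_1),\\
\dot w_1&=-a_5x_1 .
\end{aligned}\right.
\end{equation}
The response is the controlled Qi system, with state $\by=(x_2,y_2,z_2)$:
\begin{equation}\label{resp}
\left\{\begin{aligned}
\dot x_2&=a(y_2-x_2)+y_2z_2+u_1+d_1,\\
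\dot y_2&=bx_2-y_2-x_2z_2+u_2+d_2,\\
\dot z_2&=-cz_2+x_2y_2+u_3+d_3 .
\end{aligned}\right.
\end{equation}
The example in \cite{KKP} has $(a_1,\dots,a_5)=(25,60,15,4,5)$, $(a,b,c)=(35,80,8/3)$ and $S\bx=(-z_1,x_1,y_1)$. Below, $C$ denotes a constant that may change from line to line.

\stat{Lemma 2.2.1.} Every solution of (\ref{drive}) exists for all $t\ge0$.

\stat{Proof.} Since $\dot z_1\ge-a_4(z_1+a_4/4)$, we have $z_1\ge\min\{z_1(0),-a_4/4\}$. Put $K=1+|z_1(0)|+a_4/4$ and $N=z_1+K$. Then $N\ge1$ and $\dot N\ge-a_4N$. For $V=x_1^2+a_2y_1^2/N+w_1^2$, the terms $\pm2a_2x_1y_1$ in $\dot V$ cancel, and
\[
\dot V\le \frac{2a_2y_1}{N}\big((a_3+K)x_1+w_1\big)+\frac{a_2a_4y_1^2}{N}-2a_5x_1w_1\le CV .
\]
So $x_1$ and $w_1$ are bounded on bounded time intervals. The third and second equations of (\ref{drive}) then bound $z_1$ and $y_1$. \qed

\vskip 2mm
Solutions are real analytic. Hence $x_1$ vanishes on an interval if and only if $\bx(0)$ lies on the invariant line
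\[
\cZ=\{(0,0,z,0):z\in\mathbb{R}\},
\]
on which $z_1(t)=z_1(0)e^{-a_4t}$.

We shall use the constants
\[
\alpha=1+a_1,\quad \beta=a_1-a_2a_3,\quad \gamma=a_2,\quad \lambda=a_4,\quad \kappa=a_2a_5,\quad \mu=\lambda\beta
\]
and the variables $x=x_1$, $p=a_2y_1-a_1x_1$, $\zeta=\beta+a_2z_1$, $\omega=a_2w_1$. System (\ref{drive}) becomes
\begin{equation}\label{normal}
\left\{\begin{aligned}
\dot x&=p, &\dot p&=-\alpha p-x\zeta+\omega,\\
\dot\zeta&=-\lambda\zeta+\gamma x^2-\gamma\lambda x+\mu,\qquad &\dot\omega&=-\kappa x .
\end{aligned}\right.
\end{equation}
Let $x$ be any smooth function, let $\zeta,\omega$ satisfy the second line of (\ref{normal}) with arbitrary constants, and put $Q=\ddot x+\alpha\dot x+x\zeta-\omega$. Differentiation gives
\begin{equation}\label{elim}
\begin{aligned}
x\dot Q+(\lambda x-\dot x)Q={}&x\dddot x-\dot x\ddot x+\gamma x^4-\alpha\dot x^2+(\alpha+\lambda)x\ddot x-\gamma\lambda x^3\\
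&+\alpha\lambda x\dot x+(\kappa+\mu)x^2+\omega(\dot x-\lambda x).
\end{aligned}
\end{equation}
Along a solution of (\ref{normal}) we have $Q=0$, so the right side of (\ref{elim}) vanishes.

\head{3. Prescribed-time multi-switching hybrid synchronization between the hyperchaotic system and the Qi system from one signal}

\noindent{\bf\large 3.1. Excitation of the drive signal}

Continue a solution of (\ref{normal}) to complex time, and let $|t|<\rho$ be the largest disc about $0$ on which it is holomorphic. For $t_0$ in this disc and $\ep>0$, put
\begin{equation}\label{scale}
(X,P,Z,W)(\tau)=(\ep^3x,\ \ep^5p,\ \ep^4\zeta,\ \ep\omega)(t_0+\ep^2\tau).
\end{equation}
With primes denoting $d/d\tau$, these functions satisfy
\begin{equation}\label{scaled}
\left\{\begin{aligned}
X'&=P, & P'&=-XZ-\ep^2\alpha P+\ep^6W,\\
Z'&=\gamma X^2-\ep^2\lambda Z-\ep^3\gamma\lambda X+\ep^6\mu,\quad & W'&=-\kappa X .
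\end{aligned}\right.
\end{equation}

\stat{Lemma 3.1.1.} Let $\bx(0)\notin\cZ$. Then $\rho<\infty$, and there are points $t_n$ in the disc, with $\ep_n=(\rho-|t_n|)^{1/2}\to0$, such that the functions (\ref{scale}) for $(t_0,\ep)=(t_n,\ep_n)$ converge uniformly on a disc $D\subset\{|\tau|<1\}$. The limit solves
\begin{equation}\label{limit}
X_*'=P_*,\qquad P_*'=-X_*Z_*,\qquad Z_*'=\gamma X_*^2,\qquad W_*'=-\kappa X_* ,
\end{equation}
and has the following properties.
\begin{enumerate}[(a)]
\item $X_*$ has no zero in $D$, and none of $P_*,Z_*,W_*$ vanishes identically.
\item If $W_*P_*+\nu\kappa X_*^2\equiv0$ for a constant $\nu$, then $\nu=3$.
\end{enumerate}

\stat{Proof.} {\it Step 1: a growth bound.} Fix $0<r<\rho$. Let $M>0$ be the maximum of $(r-|t|)^{3/2}|x(t)|$ on $|t|\le r$, attained at $t^*$. Put $\delta=r-|t^*|$ and $m=|x(t^*)|$, so that $M=m\delta^{3/2}$. On $|t-t^*|\le\delta/2$ we have $|x|\le2^{3/2}m$. Cauchy's estimates, and integration of $\dot\omega=-\kappa x$ along a radius, give
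\[
|x^{(j)}(t^*)|\le Cm\delta^{-j}\quad(j\le3),\qquad |\omega(t^*)|\le|\omega(0)|+2\kappa m\delta .
\]
The right side of (\ref{elim}) vanishes at $t^*$. Solving for $\gamma x^4$, we obtain
\[
m^4\le C\big[m^3+m^2(\delta^{-3}+\delta)+m(1+\delta^{-1})\big],
\]
with $C$ independent of $r$. Multiply by $\delta^6$ and put $K=1+r^2$. Since $\delta\le r$, this gives $M^4\le C(KM^3+K^2M^2+K^3M)$, and so $M\le CK$. Thus
\begin{equation}\label{growth}
|x(t)|\le C(1+r^2)(r-|t|)^{-3/2}\qquad(|t|<r<\rho).
\end{equation}

{\it Step 2: there is a singularity.} If $\rho=\infty$, the choice $r=2|t|$ gives $x=O(|t|^{1/2})$ at infinity. By Liouville's theorem $x$ is then a constant, and it is nonzero. Now (\ref{elim}) forces $\omega$ to be constant, contrary to $\dot\omega=-\kappa x$. So $\rho<\infty$, and there is a point $t_\infty$ with $|t_\infty|=\rho$ across which the solution has no holomorphic continuation.

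{\it Step 3: the limit.} Let $t_0\to t_\infty$ along the radius, and put $h=\rho-|t_0|$. Letting $r\to\rho$ in (\ref{growth}) gives $x(t_0)=O(h^{-3/2})$. Variation of constants along the radius, applied to the equations for $\omega$, $\zeta$ and $p$ in this order, gives
\[
\omega(t_0)=O(h^{-1/2}),\qquad \zeta(t_0)=O(h^{-2}),\qquad p(t_0)=O(h^{-5/2}).
\]
So with $\ep=h^{1/2}$, the values of (\ref{scale}) at $\tau=0$ stay bounded.

Suppose $x(t_0)=o(h^{-3/2})$. The same integrations then give $o$ in place of $O$, so all four values tend to zero. The zero solution of (\ref{limit}) is entire. By continuous dependence on the data and on $\ep$, the solution of (\ref{scaled}) is holomorphic on $|\tau|<2$ for small $h$. This continues the original solution to $|t-t_0|<2h$, which contains $t_\infty$, a contradiction.

Hence along some sequence $t_n\to t_\infty$ the values at $\tau=0$ converge to a vector with nonzero first entry. Continuous dependence gives uniform convergence on a small disc $D$ on which $X_*\ne0$. By (\ref{limit}), $Z_*$ and $W_*$ are not constant, and therefore neither is $P_*$. This proves (a).

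{\it Step 4: property (b).} Work where $W_*\ne0$, and put $G=W_*'/W_*=-\kappa X_*/W_*\neq0$. The hypothesis says $X_*'/X_*=\nu G$, so $G'=(\nu-1)G^2$. Then
\[
Z_*=-X_*''/X_*=-\nu(2\nu-1)G^2,\qquad \gamma X_*^2=Z_*'=-2\nu(2\nu-1)(\nu-1)G^3 .
\]
Logarithmic differentiation of the last identity gives $2\nu=3(\nu-1)$, that is, $\nu=3$. \qed

\vskip 2mm
Fix such a sequence. We say that a polynomial expression $F$ in the solution has {\it order $j$} if $\ep_n^jF(t_n+\ep_n^2\tau)$ converges on $D$ to a function that is not identically zero. Orders add under multiplication. If a single term of a linear relation has the highest order, then its coefficient is zero. In particular, functions of distinct orders are linearly independent. By (a), the functions $\omega,x,\zeta,\dot x,\ddot x$ have orders $1,3,4,5,7$.

\stat{Theorem 3.1.2.} For all positive $a_1,\dots,a_5$ and every $\bx(0)\notin\cZ$, the ten functions
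\begin{equation}\label{ten}
x^4,\quad \dot x^2,\quad x\ddot x,\quad x^3,\quad x\dot x,\quad \omega\dot x,\quad x^2,\quad \dot x,\quad \omega x,\quad x
\end{equation}
are linearly independent on every time interval of positive length.

\stat{Proof.} Suppose that a combination of the functions (\ref{ten}), with coefficients $c_1,\dots,c_{10}$, vanishes on an interval. By analyticity it vanishes on $|t|<\rho$. The orders of the ten functions are
\[
12,\ 10,\ 10,\ 9,\ 8,\ 6,\ 6,\ 5,\ 4,\ 3 .
\]
So $c_1=0$, and it remains to deal with the two ties.

We drop the index $n$ and put $L=X'/X$ and $L_*=X_*'/X_*$. The symbol $O(\ep^j)$ denotes a holomorphic function bounded by $C\ep^j$ on a fixed disc. By Cauchy's estimates it may be differentiated after shrinking the disc.

{\it Step 1: the tie at order 10.} Rescaling the relation and multiplying by $\ep^{10}/X^2$ gives
\[
(c_2+c_3)L^2+c_3L'+\ep c_4X+\ep^2c_5L=O(\ep^4).
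\]
Suppose $c_3\ne0$. Normalize $c_3=1$ and put $k=-c_2-1$. Then
\begin{equation}\label{ric}
L'=kL^2-\ep c_4X-\ep^2c_5L+O(\ep^4).
\end{equation}
The equation for $P'$ in (\ref{scaled}) reads $Z=-L'-L^2-\ep^2\alpha L+O(\ep^6)$, so
\[
Z=-(k+1)L^2+\ep c_4X+\ep^2(c_5-\alpha)L+O(\ep^4).
\]
Insert this into the equation for $Z'$, and use (\ref{ric}) and $X'=XL$. The result is
\begin{equation}\label{xsq}
\gamma X^2=AL^3+\ep(2k+3)c_4XL+\ep^2BL^2+\ep^3FX+O(\ep^4),
\end{equation}
with the constants
\begin{gather*}
A=-2k(k+1),\qquad B=(3k+2)c_5-k\alpha-(k+1)\lambda,\\
F=\gamma\lambda+c_4(\alpha+\lambda-c_5).
\end{gather*}
In the limit $\gamma X_*^2=AL_*^3$, so $A\ne0$ and $L_*$ has no zero. The operator $d/d\tau-2L$ annihilates $X^2$. Applying it to (\ref{xsq}) gives
\begin{equation}\label{key}
\begin{aligned}
AL^2(3L'-2L^2)&+\big[\ep(2k+3)c_4X+2\ep^2BL\big](L'-L^2)\\
&-\ep^3FXL=O(\ep^4).
\end{aligned}
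\end{equation}
Substitute (\ref{ric}) into (\ref{key}). The limit is $A(3k-2)L_*^4=0$, so $k=2/3$ and $A=-20/9$. With these values (\ref{key}) reads
\[
\ep\Big(\frac{20}{3}-\frac{13}{9}\Big)c_4XL^2=O(\ep^2),
\]
so $c_4=0$. Now (\ref{key}) reads
\[
\ep^2\Big(\frac{20}{3}c_5-\frac23B\Big)L^3-\ep^3\gamma\lambda XL=O(\ep^4).
\]
Dividing by $\ep^2$ and passing to the limit shows that the constant in parentheses is zero. Dividing by $\ep^3$ then gives $\gamma\lambda X_*L_*=0$, which is false. Hence $c_3=0$. Comparing orders now gives $c_2=c_4=c_5=0$.

{\it Step 2: the tie at order 6.} The remaining relation is
\[
(c_6\omega+c_8)\dot x+c_7x^2+(c_9\omega+c_{10})x=0 .
\]
Suppose $c_6\neq0$, and normalize $c_6=1$. At order $6$ we get $W_*P_*+c_7X_*^2=0$, so $c_7=3\kappa$ by Lemma 3.1.1(b).

Near a time at which $x\ne0$, we may use $\omega$ as the independent variable and write $x=H(\omega)$. In this step primes denote $d/d\omega$, and $d/dt=-\kappa H\,d/d\omega$. The relation becomes
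\[
-\kappa(\omega+c_8)H'+3\kappa H+c_9\omega+c_{10}=0 .
\]
Three differentiations give $H''''=0$. So $H$ is a polynomial, and $x=H(\omega)$ throughout $|t|<\rho$. Its degree is exactly three, because $x$ has order $3$ and $\omega$ has order $1$.

The equation for $\dot p$ in (\ref{normal}) gives
\begin{equation}\label{zeta}
\zeta=\frac{\omega}{H}-\kappa^2(HH')'+\alpha\kappa H' .
\end{equation}
Therefore $\dot\zeta+\lambda\zeta$ equals $\omega(\kappa H'+\lambda)/H$ plus a polynomial in $\omega$. On the other hand,
\begin{equation}\label{parity}
\dot\zeta+\lambda\zeta=\gamma H^2-\gamma\lambda H+\mu
\end{equation}
is a polynomial. So $H$ divides the cubic $\omega(\kappa H'+\lambda)$, and the leading coefficients show that $\omega(\kappa H'+\lambda)=3\kappa H$. Comparing constant and quadratic terms shows that $H$ is odd.

By (\ref{zeta}), $\zeta$ is then an even rational function of $\omega$, and so is $\dot\zeta=-\kappa H\zeta'$. Thus the odd part of (\ref{parity}) is $\gamma\lambda H=0$, which is false. Hence $c_6=0$. The last four functions in (\ref{ten}) have distinct orders, so $c_7=\dots=c_{10}=0$. \qed

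\head{3.2. Recovery of the drive system}

Put $T_0=T/2$ and $Jv(t)=\int_0^tv$, and let $\|\cdot\|$ be the norm of $L^2(0,T_0)$. In this subsection
\[
\vartheta=(\lambda,\theta),\qquad \theta=(\alpha,\gamma,\kappa,\mu,\omega_0,\zeta_0,m_0,m_1)\in\mathbb{R}^8
\]
denotes a vector of {\it trial} values. From the received signal form
\begin{equation}\label{res}
\left\{\begin{aligned}
\zeta_\vartheta(t)&=\zeta_0e^{-\lambda t}+\int_0^te^{-\lambda(t-\tau)}\big(\gamma s(\tau)^2-\gamma\lambda s(\tau)+\mu\big)\,d\tau,\\
\omega_\vartheta&=\omega_0-\kappa Js,\\
R(\vartheta;s)&=s-m_0-m_1t+\alpha Js+J^2(s\zeta_\vartheta-\omega_\vartheta).
\end{aligned}\right.
\end{equation}
Let $\vartheta^*$ consist of the true constants together with $\omega_0=\omega(0)$, $\zeta_0=\zeta(0)$, $m_0=x(0)$ and $m_1=\dot x(0)+\alpha x(0)$. Integrating $Q=0$ twice gives $R(\vartheta^*;x)=0$. The original unknowns are obtained from $\vartheta^*$, with $\beta=\mu/\lambda$, by
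\begin{equation}\label{back}
\begin{aligned}
(a_1,\dots,a_5)&=\Big(\alpha-1,\ \gamma,\ \frac{\alpha-1-\beta}{\gamma},\ \lambda,\ \frac{\kappa}{\gamma}\Big),\\
\bx(0)&=\Big(m_0,\ \frac{m_1-m_0}{\gamma},\ \frac{\zeta_0-\beta}{\gamma},\ \frac{\omega_0}{\gamma}\Big).
\end{aligned}
\end{equation}

Choose $\Lambda\in(0,\infty]$, and let $\hat\vartheta$ minimize $\|R(\vartheta;s)\|$ over $\vartheta\in\mathbb{R}^9$ with $0\le\lambda\le\Lambda$. Ties are broken by any fixed rule. The choice $\Lambda=\infty$ uses no prior information. Since $R$ is affine in $\theta$, the problem consists of linear least squares and a search over the single variable $\lambda$. No derivative of $s$ occurs.

\stat{Theorem 3.2.1.} Let $\bx(0)\notin\cZ$ and $a_4\le\Lambda$.
\begin{enumerate}[(i)]
\item If $\eta=0$, the unique minimizer is $\vartheta^*$.
\item If $\Lambda<\infty$, there are $C,\eta_0>0$ such that, whenever $\bar\eta\le\eta_0$, minimizers exist and all satisfy $|\hat\vartheta-\vartheta^*|\le C\bar\eta$.
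\end{enumerate}

\stat{Proof.} We first show that on every bounded set of trial values
\begin{equation}\label{lip}
|\vartheta-\vartheta^*|\le C\,\|R(\vartheta;x)\| .
\end{equation}
Write $R=R(\vartheta;x)$. Then $\ddot R=\ddot x+\alpha\dot x+x\zeta_\vartheta-\omega_\vartheta$, so (\ref{elim}) gives
\begin{equation}\label{reg}
x\dddot R+(\lambda x-\dot x)\ddot R=x\dddot x-\dot x\ddot x+\Gamma(\vartheta)\cdot\psi ,
\end{equation}
where
\begin{align*}
\psi&=(x^4,\ \dot x^2,\ x\ddot x,\ x^3,\ x\dot x,\ \dot xJx,\ x^2,\ \dot x,\ xJx,\ x),\\
\Gamma(\vartheta)&=(\gamma,\ -\alpha,\ \alpha+\lambda,\ -\gamma\lambda,\ \alpha\lambda,\ -\kappa,\ \kappa+\mu,\ \omega_0,\ \kappa\lambda,\ -\lambda\omega_0).
\end{align*}
Since $Jx=(\omega(0)-\omega)/(a_2a_5)$, the entries of $\psi$ span the same space as (\ref{ten}). By Theorem 3.1.2 they are linearly independent. Hence there are $\chi_j\in C_c^\infty(0,T_0)$ with $\int\chi_j\psi_l=\delta_{jl}$.

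The left side of (\ref{reg}) vanishes at $\vartheta^*$, so the right side equals $(\Gamma(\vartheta)-\Gamma(\vartheta^*))\cdot\psi$. Multiply by $\chi_j$, integrate, and move all derivatives off $R$ by parts. This gives $|\Gamma(\vartheta)-\Gamma(\vartheta^*)|\le C\|R\|$. Entries $1,2,3,6,7,8$ of $\Gamma$ now bound the errors in $\gamma,\alpha,\lambda,\kappa,\mu,\omega_0$ by $C\|R\|$.

Since $R$ is smooth in $\vartheta$, replacing these six values by the true ones changes $R$ by at most $C\|R\|$ in norm. What remains is
\[
-(m_0-m_0^*)-(m_1-m_1^*)t+(\zeta_0-\zeta_0^*)J^2(xe^{-a_4t}).
\]
For every real $\lambda$ the functions $1$, $t$ and $J^2(xe^{-\lambda t})$ are linearly independent, because $x\not\equiv0$. So the last three errors are also at most $C\|R\|$. This proves (\ref{lip}), and (i) follows.

For (ii), we claim that the linear map $\theta\mapsto R(\lambda,\theta;x)-x$ is injective for each $\lambda$. If $R=x$, then (\ref{reg}) reads $\Gamma(\vartheta)\cdot\psi=\lambda x\ddot x$. Independence gives $\gamma=\alpha=\kappa=\mu=\omega_0=0$. Then $-m_0-m_1t+\zeta_0J^2(xe^{-\lambda t})=0$, so $\theta=0$.

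By compactness of $[0,\Lambda]$, there is $c_0>0$ with $\|R(\vartheta;x)\|\ge c_0|\theta|-\|x\|$ for all admissible $\vartheta$. For $\bar\eta\le1$, (\ref{res}) also gives
\[
\|R(\vartheta;s)-R(\vartheta;x)\|\le C(1+|\theta|)\bar\eta .
\]
So $\|R(\vartheta;s)\|\ge c_0|\theta|/2-C$ for small $\bar\eta$, and minimizers exist. They satisfy $\|R(\hat\vartheta;s)\|\le\|R(\vartheta^*;s)\|\le C\bar\eta$, and therefore lie in a fixed bounded set. It follows that $\|R(\hat\vartheta;x)\|\le C\bar\eta$, and (\ref{lip}) completes the proof. \qed

\head{3.3. Design of the controllers for all switches}

Write (\ref{resp}) as $\dot\by_i=g_i^0(\by)+q_i\phi_i(\by)+u_i+d_i$, where
\[
g^0=(y_2z_2,\ -y_2-x_2z_2,\ x_2y_2),\quad \phi=(y_2-x_2,\ x_2,\ -z_2),\quad q=(a,b,c).
\]

{\it On $[0,T_0)$} the controller records $s$ and $\by$, and applies
\begin{equation}\label{probe}
U=-g^0(\by)+v,\qquad v(t)=\begin{cases}\phantom{-}(2\bar d+1)(1,0,1),&t<T_0/2,\\ -(2\bar d+1)(1,0,1),&t\ge T_0/2.\end{cases}
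\end{equation}

{\it At $T_0$} it estimates both systems. For the response, put $\Phi_i=J(\phi_i(\by))$, let $\sigma_i$ be the first point of $[0,T_0]$ at which $|\Phi_i|$ is maximal, and set
\begin{equation}\label{qhat}
\hat q_i=\frac{\by_i(\sigma_i)-\by_i(0)-Jv_i(\sigma_i)}{\Phi_i(\sigma_i)},\qquad \Delta_i=\frac{\bar d\,T_0}{|\Phi_i(\sigma_i)|}.
\end{equation}
For the drive, obtain $\hat a_1,\dots,\hat a_5$ and $\hat\bx(0)$ from $\hat\vartheta$ by (\ref{back}). Let $\hat\bx=(\hat x,\hat y,\hat z,\hat w)$ solve the linear system
\begin{equation}\label{obs}
\left\{\begin{aligned}
\dot{\hat x}&=-\hat a_1s+\hat a_2\hat y+2(s-\hat x),\\
\dot{\hat y}&=\hat a_3s-s\hat z-\hat y+\hat w+(s-\hat x)/\hat a_2,\\
\dot{\hat z}&=s^2-\hat a_4(s+\hat z),\\
\dot{\hat w}&=-\hat a_5s+(s-\hat x)/\hat a_2 ,
\end{aligned}\right.
\end{equation}
using the record on $[0,T_0]$ and the incoming signal afterwards. If the record of $s$ is zero, or no minimizer exists, or $\hat\gamma\le0$, or $\hat\lambda=0$, set $\hat\bx\equiv0$ instead.

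{\it For $t\ge T_0$} define
\[
\br(t)=S\hat\bx(t)+\Big(\frac{\max\{T-t,0\}}{T-T_0}\Big)^2\big(\by(T_0)-S\hat\bx(T_0)\big),\qquad E=\by-\br,
\]
and apply
\begin{equation}\label{control}
u_i=\dot\br_i-g_i^0(\by)-\hat q_i\phi_i(\by)-E_i-\big(\bar d+\Delta_i|\phi_i(\by)|\big)\sgn E_i .
\end{equation}
Here $\dot\br$ is computed from the right side of (\ref{obs}). As usual in sliding mode control, solutions are absolutely continuous and $\sgn0$ may take any value in $[-1,1]$. The discontinuous term is absent when $\bar d=0$.

\stat{Theorem 3.3.1.} Fix $T>0$, $\bar d\ge0$, $\Lambda\in(0,\infty]$ and a real $3\times4$ matrix $S$, for instance any of the $192$ switching matrices. The controller (\ref{probe})--(\ref{control}) depends on no other constants. For all positive $a_1,\dots,a_5$ with $a_4\le\Lambda$, all real $a,b,c$, all initial states and all disturbances with $|d_i|\le\bar d$, the closed loop has a unique solution on $[0,\infty)$, and $U$ is bounded on bounded time intervals. Moreover:
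\begin{enumerate}[(i)]
\item If $\eta=0$ and $\bx(0)\notin\cZ$, then
\[
e(t)=0\qquad\text{for all } t\ge T .
\]
The five drive parameters and the drive state are known exactly from time $T/2$ onwards. If $\bar d=0$, so are $a,b,c$.
\item If $\eta=0$ and $\bx(0)\in\cZ$, then $e(t)=-e^{-a_4t}S\bx(0)$ for $t\ge T$.
\item Let $\Lambda<\infty$ and $\bx(0)\notin\cZ$, and let the drive trajectory be bounded. There are $C,\eta_0>0$, independent of the response system and of $d$, such that
\[
\sup_{t\ge T}|e(t)|\le C\bar\eta\qquad\text{whenever }\bar\eta\le\eta_0 .
\]
\end{enumerate}

\stat{Proof.} Under (\ref{probe}) the response is a linear system with bounded forcing, so it has a unique solution on $[0,T_0]$. For each $i$, almost everywhere,
\[
\frac{d}{dt}\phi_i(\by)=k_i(t)\pm v_1(t)+\tilde d_i(t),
\]
where $k_i$ is continuous and $|\tilde d_i|\le2\bar d$. If $\phi_i(\by)$ vanished on $[0,T_0]$, then $k_i$ would be at least $1$ on one side of $T_0/2$ and at most $-1$ on the other. This is impossible, so $\Phi_i(\sigma_i)\ne0$ and (\ref{qhat}) is well defined. Integrating $\dot\by_i=q_i\phi_i+v_i+d_i$ over $[0,\sigma_i]$ gives $|\hat q_i-q_i|\le\Delta_i$. In particular, $\hat q=q$ when $\bar d=0$.

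System (\ref{obs}) is linear with locally bounded coefficients, so $\br$ is defined and locally Lipschitz on $[T_0,\infty)$. Under (\ref{control}) the error dynamics is
\[
\dot E_i=-E_i+(q_i-\hat q_i)\phi_i+d_i-(\bar d+\Delta_i|\phi_i|)\sgn E_i,\qquad E(T_0)=0 .
\]
Since $|(q_i-\hat q_i)\phi_i+d_i|\le\bar d+\Delta_i|\phi_i|$, the function $E\equiv0$ is a solution. For the same reason, the Lyapunov function $V=\frac12(E_1^2+E_2^2+E_3^2)$ satisfies $\dot V\le-2V$ along any solution, so there is no other. Thus $\by=\br$ on $[T_0,\infty)$, the control is locally bounded, and
\begin{equation}\label{final}
e(t)=S\big(\hat\bx(t)-\bx(t)\big)\qquad(t\ge T).
\end{equation}

In case (i), Theorem 3.2.1(i) gives $\hat a_j=a_j$ and $\hat\bx(0)=\bx(0)$. Then $\bx$ itself solves (\ref{obs}), so $\hat\bx=\bx$, and (\ref{final}) gives $e=0$. In case (ii) the record is zero, so $\hat\bx=0$, while $\bx(t)=e^{-a_4t}\bx(0)$.

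In case (iii), Theorem 3.2.1(ii) and (\ref{back}) show that $\hat a_j-a_j$ and $\hat\bx(0)-\bx(0)$ are $O(\bar\eta)$. For small $\bar\eta$ we have $\hat a_2\ge a_2/2$ and $\hat a_4\ge a_4/2$. Since the drive is bounded, the following estimates are uniform in $t\geq0$. First,
\[
\frac{d}{dt}(\hat z-z_1)=-\hat a_4(\hat z-z_1)+O(\bar\eta),
\]
so $\hat z-z_1=O(\bar\eta)$. Next, $\xi=\big(\hat x-x_1,\ \hat a_2(\hat y-y_1),\ \hat a_2(\hat w-w_1)\big)^T$ satisfies
\[
\dot\xi=\begin{bmatrix}-2&1&0\\-1&-1&1\\-1&0&0\end{bmatrix}\xi+O(\bar\eta).
\]
This matrix has the triple eigenvalue $-1$, so $\xi=O(\bar\eta)$. Now (\ref{final}) gives (iii). \qed

\vskip 2mm
With $\Lambda=\infty$, parts (i) and (ii) give $e(t)\to0$ for all positive drive parameters and all initial states. So the convergence obtained in \cite[Theorem 3.1.1]{KKP} is retained everywhere, and off the line $\cZ$ it becomes exact at time $T$.

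\head{4. Sharpness of the results}

The exception in Theorem 3.3.1(ii) is unavoidable. Two different initial states on $\cZ$ produce the same signal $x_1\equiv0$, and hence the same response. If $S\bx$ involves $z_1$, their targets differ at every time. So no controller that receives only $x_1$ can synchronize exactly with both. If $S\bx$ does not involve $z_1$, part (ii) already gives $e=0$ for $t\ge T$.

We next show that three inputs are needed, even if the controller knows all states and parameters. A control has {\it at most two inputs} if it takes values in a fixed plane through the origin, that is, $\ell\cdot U\equiv0$ for a constant $\ell\ne0$. This includes leaving one equation of (\ref{resp}) uncontrolled. The parameter condition below holds in \cite{KKP}, where $a_2/a_5=12$.

\stat{Theorem 4.1.} Let $a_2/a_5\notin\{3,5\}$, let $d=0$, and let $S$ be any switching matrix. Let $U$ be locally integrable with at most two inputs.
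\begin{enumerate}[(i)]
\item If $\bx(0)\notin\cZ$, then $e$ does not vanish identically on any interval.
\item If the drive trajectory is bounded and does not tend to the origin, then $e(t)$ does not tend to zero.
\end{enumerate}

\stat{Proof.} If $e=0$ on an interval, then $U=Sf(\bx)-g(S\bx)$ almost everywhere on it. We show that the three components of $Sf(\bx)-g(S\bx)$ have distinct orders along every solution outside $\cZ$. They are then linearly independent on every interval, which proves (i).

The variables $w_1,x_1,z_1,y_1$ have orders $1,3,4,5$, with limits $W_*/\gamma$, $X_*$, $Z_*/\gamma$, $P_*/\gamma$. Label each component by the drive variable that it follows. Up to sign, it is the derivative of that variable, plus or minus the product of the other two selected variables, plus a linear form in the selected variables. Below, overall signs are ignored and dots stand for linear forms in $\bx$. A nonzero linear form has order at most $5$.

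{\it Case I: projection $x$--$y$--$z$.} Here $U_x=y_1z_1+\cdots$ and $U_z=x_1y_1\pm x_1^2+\cdots$ have orders $9$ and $8$. The component $U_y$ is either $2x_1z_1+\cdots$, of order $7$, or a linear form in which $w_1$ has coefficient $\pm1$.

{\it Case II: projection $x$--$y$--$w$.} The components $U_x=y_1w_1+\cdots$, $U_y=x_1z_1\pm x_1w_1+\cdots$ and $U_w=x_1y_1+\cdots$ have orders $6$, $7$ and $8$.

{\it Case III: projection $x$--$z$--$w$.} Here $U_w=x_1z_1+\cdots$ and $U_z=x_1^2\pm x_1w_1+\cdots$ have orders $7$ and $6$. The component $U_x$ is $a_2y_1\pm z_1w_1$ plus a linear form in $x_1,z_1,w_1$. It has order $5$ unless $Z_*W_*=\sigma P_*$ with $\sigma=\pm\gamma^2$. In that event, differentiating with (\ref{limit}) gives $\gamma X_*W_*=(\kappa-\sigma)Z_*$. Differentiating again gives $W_*P_*+(\sigma-2\kappa)X_*^2=0$. Lemma 3.1.1(b) yields $\sigma=5\kappa$, so $a_2=5a_5$, which is excluded.

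{\it Case IV: projection $y$--$z$--$w$.} Here $U_w=y_1z_1+\cdots$ and $U_y=x_1z_1\pm z_1w_1+\cdots$ have orders $9$ and $7$. The component $U_z=x_1^2\pm y_1w_1+\cdots$ has order $6$ unless $W_*P_*\pm\gamma^2X_*^2=0$. By Lemma 3.1.1(b) this requires $\gamma^2=3\kappa$, so $a_2=3a_5$, which is excluded.

For (ii), the limit set of the drive trajectory is compact, invariant in both time directions, and different from $\{0\}$. The only nonempty compact invariant subset of $\cZ$ is $\{0\}$. So there are times $\tau_j\to\infty$ such that $\bx(\tau_j+\cdot)$ converges, uniformly on $[0,1]$, to a solution $\bx^\circ$ outside $\cZ$. If $e\to0$, then $\by(\tau_j+\cdot)\to S\bx^\circ$ uniformly on $[0,1]$. Passing to the limit in
\[
\ell\cdot\Big(\by(\tau_j+t)-\by(\tau_j)-\int_0^tg(\by(\tau_j+\tau))\,d\tau\Big)=0
\]
and differentiating gives $\ell\cdot\big(Sf(\bx^\circ)-g(S\bx^\circ)\big)=0$ on $[0,1]$. This contradicts the independence proved above. \qed

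\head{5. Conclusion}

For the drive--response pair of \cite{KKP}, one transmitted coordinate is enough for exact reduced-order multi-switching hybrid synchronization at any prescribed time, with all eight parameters unknown and a disturbed response. The excitation needed for this is a property of the drive, and it fails only when the transmitted coordinate is identically zero. Apart from two parameter ratios that we have not settled, the number of control inputs cannot be reduced.

The results also bear on secure communication. Anyone who records $x_1$ without noise on an interval can recover the drive parameters and state by Theorem 3.2.1. Since the four drive coordinates are linearly independent, a record of the synchronized response then determines $S$. Neither the parameters nor the switch remain secret from such an observer.

The construction assumes that the drive obeys (\ref{drive}) exactly, and it neglects the computing time at $T/2$. The control amplitude and the noise constants depend on the trajectory and on $T$. Explicit bounds for them remain to be found.

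\end{document}
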